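# A short proof of the multilinear Bohnenblust–Hille inequality with constant $m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diniz, Muñoz-Fernández, Pellegrino and Seoane-Sepúlveda proved that the real and complex multilinear Bohnenblust–Hille inequalities hold with constants satisfying $C_m/C_{m-1}\to1$. We give a one-page, self-contained proof, with $C_m=m$ for both fields. The only inequality it quotes is the weighted inequality of arithmetic and geometric means (AM–GM). The idea is to regard the coefficients as a probability distribution and factor it into conditional probabilities. This removes the mixed-norm inequalities on which earlier proofs rest.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and put $q_m=2m/(m+1)$. For an $m$-linear form $T$ on $\mathbb K^N$ and a multi-index $i=(i_1,\dots,i_m)\in\{1,\dots,N\}^m$, write
$$
a_i=T(e_{i_1},\dots,e_{i_m}),\qquad
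\|T\|=\sup\{|T(x_1,\dots,x_m)|:\ \|x_1\|_\infty,\dots,\|x_m\|_\infty\le1\}.
$$
The Bohnenblust–Hille inequality [3] states that
$$
\Big(\sum_i|a_i|^{q_m}\Big)^{1/q_m}\le C_m\|T\| \tag{BH}
$$
with $C_m$ independent of $N$ and $T$. Let $K_m$ be the least such constant. We do not assume in advance that it is finite.

**Theorem.** *Over both $\mathbb R$ and $\mathbb C$, we have $K_1=1$ and*
$$
K_m\le 3^{1/(2m-2)}K_{m-1}\le\frac m{m-1}K_{m-1}\qquad(m\ge2).
$$
*In particular, (BH) holds with the increasing sequence $C_m=m$, for which $C_m/C_{m-1}\to1$.*

### Previous work

The existence of constants in (BH) with $C_m/C_{m-1}\to1$ is the main theorem of Diniz, Muñoz-Fernández, Pellegrino and Seoane-Sepúlveda [5]. They analyse recursively defined constants from [14]. The validity of those constants rests on work of Defant, Popa and Schwarting [4] and on Haagerup's sharp Khinchine inequality [7]. Polynomial bounds followed in [13] and in Montanaro's paper [11], which uses hypercontractivity.

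The simplest earlier proof I know is due to Bayart, Pellegrino and Seoane-Sepúlveda [2, §§2–3]; see also the exposition [1]. It also gives the best growth rates I know, which are still in use in 2026 (see [12]):
$$
K_m=O\big(m^{(2-\log2-\gamma)/2}\big)\ \text{ over }\mathbb R,\qquad
K_m=O\big(m^{(1-\gamma)/2}\big)\ \text{ over }\mathbb C,
$$
where $\gamma$ is Euler's constant. That proof has four steps.

1. Interpolate between $m$ nested spaces of the form $\ell_{r_1}(\ell_{r_2}(\cdots\ell_{r_m}))$. Alternatively, prove a mixed-norm Hölder inequality by induction over the $m$ levels.
2. Reorder the nested sums by repeated use of Minkowski's inequality. This gives a generalization of Blei's inequality.
3. Apply the Khinchine inequality in one variable and induct on $m$.
4. Insert the sharp Khinchine constants [7, 9] and expand the Gamma function, separately for each field.

### What is new

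The contribution is the proof, not the growth rate. Steps 1 and 2 are replaced by a telescoping product and one termwise application of AM–GM, displayed in (1) and (2) below. No mixed norm is introduced, and no interpolation, Minkowski inequality or Blei inequality is needed.

The induction on $m$ through random signs is retained from [2]. Step 4 is avoided by the classical fourth-moment method, which goes back to Littlewood [10]; we prove what we need for both fields at once. The telescoping product is the chain rule for probabilities. Its use here is inspired by the standard proofs of the entropy inequalities of Han and Shearer [8, 6].

Section 2 is the entire proof. Section 3 records the consequences stated in [5]. Section 4, which is not needed for the Theorem, shows that the same argument also recovers the constants of [2] and the particular sequences studied in [5].

## 2. The proof

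Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_N)$ be uniformly distributed on $\{-1,1\}^N$.

**Lemma.** *Let $0<\theta<1$ and $p=2-2\theta$. If $c_j\in\mathbb K$, $w_j\ge0$ and $\sum_jw_j\le1$, then*
$$
\sum_j|c_j|^p\,w_j^\theta\le3^\theta\,\mathbb E\Big|\sum_jc_j\varepsilon_j\Big|^p.
$$

*Proof.* By homogeneity, assume $\sum_j|c_j|^2=1$. By AM–GM, the left side is at most $\sum_j\big((1-\theta)|c_j|^2+\theta w_j\big)\le1$.

To see that the right side is at least $1$, put
$$
X=\Big|\sum_jc_j\varepsilon_j\Big|^2=1+2\sum_{j<l}\operatorname{Re}(c_j\overline{c_l})\,\varepsilon_j\varepsilon_l .
$$
The functions $1$ and $\varepsilon_j\varepsilon_l$ $(j<l)$ are orthonormal. Hence $\mathbb EX=1$ and $\mathbb EX^2\le1+4\sum_{j<l}|c_j|^2|c_l|^2\le3$. AM–GM with weights $\frac1{1+\theta}$ and $\frac\theta{1+\theta}$ gives
$$
(1+\theta)X\le3^\theta X^{1-\theta}+\theta\,\frac{X^2}3 .
$$
Taking expectations yields $1\le3^\theta\,\mathbb EX^{1-\theta}$, as required. ∎

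*Proof of the Theorem.* A linear form has $\|T\|=\sum_i|a_i|$, so $K_1=1$.

Let $m\ge2$, and put $q=q_m$ and $p=q_{m-1}=2-2/m$. Note that $q=p+q/m^2$. Take a nonzero $m$-linear form $T$, scaled so that $\sum_i|a_i|^q=1$. Define the marginal and conditional probabilities
$$
\mu_k(i_1,\dots,i_k)=\sum_{i_{k+1},\dots,i_m}|a_i|^q,\qquad
w_k(i)=\frac{\mu_k(i_1,\dots,i_k)}{\mu_{k-1}(i_1,\dots,i_{k-1})}\qquad(1\le k\le m),
$$
with $\mu_0=1$ and $0/0=0$. Then
$$
|a_i|^q=w_1(i)\cdots w_m(i),\qquad\quad \sum_{i_k}w_k(i)\le1, \tag{1}
$$
where in the last sum all indices other than $i_k$ are fixed. By (1) and AM–GM,
$$
1=\sum_i|a_i|^q=\sum_i|a_i|^p\prod_{k=1}^mw_k(i)^{1/m^2}
\le\frac1m\sum_{k=1}^m\sum_i|a_i|^p\,w_k(i)^{1/m}. \tag{2}
$$

Fix $k$. Inserting $\varepsilon$ as the $k$-th argument of $T$ gives an $(m-1)$-linear form of norm at most $\|T\|$, with coefficients $\sum_{i_k}a_i\varepsilon_{i_k}$. Apply the Lemma with $\theta=1/m$ to each sum over $i_k$, and then use the definition of $K_{m-1}$:
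$$
\sum_i|a_i|^p\,w_k(i)^{1/m}
\le3^{1/m}\,\mathbb E\sum_{(i_l)_{l\ne k}}\Big|\sum_{i_k}a_i\varepsilon_{i_k}\Big|^p
\le3^{1/m}\big(K_{m-1}\|T\|\big)^p. \tag{3}
$$
Since $mp=2m-2$, inequalities (2) and (3) give $1\le3^{1/(2m-2)}K_{m-1}\|T\|$. This proves $K_m\le3^{1/(2m-2)}K_{m-1}$.

Finally, $\sqrt3<2\le\big(1+\frac1{m-1}\big)^{m-1}$, so $3^{1/(2m-2)}\le\frac m{m-1}$. By induction, $K_m\le m$. ∎

## 3. The consequences stated in [5]

**Optimality and the optimal constants.** A form with a single nonzero coefficient shows that $K_m\ge1$. Thus no valid sequence of constants has $\limsup C_m/C_{m-1}<1$, since such a sequence would tend to zero. The limit $1$ in the Theorem is therefore the least possible. Combining this with the Theorem gives
$$
\lim_{m\to\infty}K_m^{1/m}=1,\qquad\limsup_{m\to\infty}\frac{K_m}{K_{m-1}}=1 .
$$
In particular, if $K_m/K_{m-1}$ converges, its limit is $1$. This contains the conclusion about the optimal constants obtained in [5]. The existence of that limit is proved neither there nor here.

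**Multiple summing forms.** Let $U$ be a bounded $m$-linear form on a product of Banach spaces $X_1\times\dots\times X_m$, and let $x^{(k)}_1,\dots,x^{(k)}_N\in X_k$. The map $z\mapsto\sum_jz_jx_j^{(k)}$ from $\ell_\infty^N$ to $X_k$ has norm $\sup_{\varphi\in B_{X_k^*}}\sum_j|\varphi(x_j^{(k)})|$. Compose $U$ with these maps and apply the Theorem to get
$$
\Big(\sum_i\big|U(x^{(1)}_{i_1},\dots,x^{(m)}_{i_m})\big|^{q_m}\Big)^{1/q_m}
\le m\,\|U\|\prod_{k=1}^m\ \sup_{\varphi\in B_{X_k^*}}\sum_j|\varphi(x_j^{(k)})| .
$$
So every bounded $m$-linear form is multiple $(q_m;1)$-summing, with the same constant.

## 4. Recovering the constants in the literature

The constants in [2] and [5] are defined through best Khinchine constants, so this section quotes their values.

For $1\le p\le2$, let $A_p$ be the largest number such that
$$
A_p\Big(\sum_j|c_j|^2\Big)^{1/2}\le\Big(\mathbb E\Big|\sum_jc_j\varepsilon_j\Big|^p\Big)^{1/p} \tag{4}
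$$
for all finite real sequences $(c_j)$. It is nondecreasing in $p$. Haagerup [7] proved that, for a number $p_0\approx1.847$,
$$
A_p=2^{1/2-1/p}\quad(1\le p\le p_0),\qquad
A_p=\sqrt2\,\Big(\frac{\Gamma((p+1)/2)}{\sqrt\pi}\Big)^{1/p}\quad(p_0\le p\le2).
$$

Inequality (4) also holds for complex coefficients. Indeed, assume $\sum_j|c_j|^2=1$ and write $c_j=|c_j|u_j$ with $|u_j|=1$. Let $\zeta$ be uniform on the unit circle and independent of $\varepsilon$. Put $S=\sum_jc_j\varepsilon_j$ and $\kappa=\mathbb E|\operatorname{Re}\zeta|^p$. The real case and the concavity of $t^{p/2}$ give
$$
\kappa\,\mathbb E|S|^p=\mathbb E|\operatorname{Re}(\zeta S)|^p
\ge A_p^p\,\mathbb E\Big(\sum_j|c_j|^2\big(\operatorname{Re}(\zeta u_j)\big)^2\Big)^{p/2}\ge A_p^p\,\kappa .
$$

### The constants of [2]

By (4), the Lemma holds for $1\le p<2$ with $A_p^{-p}$ in place of $3^\theta$. Put $b_j=1/A_{q_j}$. The proof in Section 2 then gives, over both fields,
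$$
K_m\le b_{m-1}K_{m-1}. \tag{5}
$$
Over $\mathbb C$, one may instead take the $\varepsilon_j$ independent and uniform on the unit circle. This gives (5) with the best constants in (4) for those variables. These are exactly the recursions from which [2] obtains the two growth rates in Section 1. So replacing the mixed-norm argument by (1) and (2) costs nothing in the constants.

### The sequences of [5]

Write $k=\lfloor m/2\rfloor$ and $l=\lceil m/2\rceil$. The sequences introduced in [14] and studied in [5] are given by
$$
P_m=\big(b_k^{\,l}P_k\big)^{k/m}\big(b_l^{\,k}P_l\big)^{l/m}. \tag{6}
$$
Over $\mathbb R$, one starts from $P_1=1$, which gives $P_2=\sqrt2$ and $P_3=2^{5/6}$. Over $\mathbb C$, one sets $P_m=(2/\sqrt\pi)^{m-1}$ for $m\le6$ and uses (6) for $m\ge7$.

**Proposition.** *Over both fields, $K_m\le P_m$ for all $m$, and $P_{m+1}/P_m\to1$.*

*Proof.* The initial values are valid because $K_1=1$ and, over $\mathbb C$, $K_m\le(2/\sqrt\pi)^{m-1}$ by Queffélec [15]. Since $(b_j)$ is nonincreasing, iterating (5) gives $K_m\le b_k^{\,l}K_k$ and $K_m\le b_l^{\,k}K_l$. Take the geometric mean of these bounds with weights $k/m$ and $l/m$. Then $K_m\le P_m$ follows by induction.

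Haagerup's formula shows that $A_2=1$ and that $A_p$ has a finite left derivative at $p=2$. As $2-q_j=2/(j+1)$, the sequence $j\log b_j$ converges to some real number $\beta$. Taking logarithms in (6) gives
$$
\log P_m=\frac km\log P_k+\frac lm\log P_l+\beta+o(1).
$$
Put $d_m=\log(P_{m+1}/P_m)$. Subtracting consecutive equations gives
$$
d_{2n}=\frac{n+1}{2n+1}\,d_n+o(1),\qquad d_{2n+1}=\frac n{2n+1}\,d_n+o(1).
$$
Hence $|d_m|\le\frac23|d_{\lfloor m/2\rfloor}|+o(1)$. By induction, $(d_m)$ is bounded. Thus $D=\limsup|d_m|$ is finite and satisfies $D\le\frac23D$, so $D=0$. ∎

The argument for the limit works for any positive sequence satisfying (6) for all large $m$. Unlike the argument in [5], it uses neither the monotonicity of $(P_m)$ nor the value of $\beta$.
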